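\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rk}{\mathbb{R}^k_{\ge 0}}
\newcommand{\COND}{\mathsf{COND}}
\newcommand{\WCOND}{\mathsf{WCOND}}
\newcommand{\WEIGH}{\mathsf{WEIGH}}
\newcommand{\SPEC}{\mathsf{SPEC}}
\newcommand{\OBL}{\mathsf{OBL}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\dtv}{\mathsf{d_{TV}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Characterization of Tolerant Label-Invariant Testing\\ in the Conditional Sampling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
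We characterize the query complexity of every tolerant label-invariant testing problem in the conditional sampling model, for any fixed number of unknown distributions on $[n]$. At an arbitrarily small constant loss in tolerance, $q$ adaptive conditional queries can be replaced by $O(q)$ ordinary samples and noisy weighings of those samples. Conversely, $q$ such operations can be implemented with $O(q\log q)$ conditional queries that ignore the atoms of earlier queries. This answers, for all tolerant problems, a question of Chakraborty, Chakraborty and Kumar (SODA 2024). Moreover, up to a factor $O(\log\log n)$, the conditional query complexity equals the \emph{ordinary} sample complexity of the corresponding problem on the $O(\log n)$ scales of probability.

As consequences, the worst-case complexity of testing a label-invariant property is $\Theta(\log n)$, estimating entropy within $\Delta$ takes $\Theta(\log^2 n/\Delta^2)$ queries, and testing equivalence up to relabeling takes $\tilde\Theta(\log^{2/3}n)$ queries. We also show that tolerance is needed for the characterization.
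\end{abstract}

\section{Introduction}

In the conditional sampling model ($\COND$)~\cite{CFGM,CRS}, a tester names a set $A\subseteq[n]$ and receives a sample from the unknown distribution conditioned on $A$. Many tasks that need $n^{\Omega(1)}$ ordinary samples take very few such queries. Lower bounds are difficult, since the sets are chosen adaptively and may overlap arbitrarily. They have mostly been proved one problem at a time.

Equivalence testing illustrates the difficulty. For years its complexity was known only to lie between $\Omega(\sqrt{\log\log n})$~\cite{ACK} and $\tilde O(\log\log n)$~\cite{FJOPS}. Chakraborty, Chakraborty and Kumar (CCK)~\cite{CCK} proved the lower bound $\tilde\Omega(\log\log n)$ by showing that, on their hard instances, $\COND$ behaves like a weaker oracle called $\WCOND$. They then asked whether this reflects a general fact about the model. For which label-invariant properties can a tester afford to ignore how its samples lie relative to its earlier query sets?

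We show that it can do so for every tolerant label-invariant problem. For these problems, conditioning is useful only as a way of \emph{weighing ordinary samples}. Lower bounds for adaptive conditional queries therefore follow from lower bounds for independent samples.

\subsection{Our Characterization Result}

An \emph{instance} is a tuple $P=(D_1,\dots,D_k)$ of distributions on $[n]$, with $k$ fixed. A \emph{label-invariant problem} $\Pi$ consists of sets of $\YES$ and $\NO$ instances, each closed under relabeling $[n]$. Its \emph{tolerant version} $\Pi^\eta$ also requires the answer $\YES$ (resp.\ $\NO$) within distance $\eta$ of a $\YES$ (resp.\ $\NO$) instance. We write $\COND(\Pi)$ for the query complexity of $\Pi$.

The \emph{weight} of $x$ is $P(x)=(D_1(x),\dots,D_k(x))$. The \emph{spectrum} of $P$ is the law of $P(X)$ for $X\sim\frac1k\sum_jD_j$. After rounding, it is a distribution on $O(\log n)$ points. We compare $\COND(\Pi)$ with three quantities, defined formally in Section~\ref{sec:models}.
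\begin{itemize}
\item $\SPEC_\delta(\Pi)$ is the number of independent samples needed to solve $\Pi$, when they come from a distribution $\delta$-close to the spectrum.
\item $\WEIGH_\delta(\Pi)$ is the cost when the sampled weights are hidden, and are accessed only by noisy comparisons with each other and with known numbers.
\item $\OBL(\Pi)$ is the query complexity of \emph{oblivious} testers. These take ordinary samples and then condition only on some of the samples together with a fresh random set.
\end{itemize}

\begin{theorem}\label{thm:main}
Fix $k$. The following hold for all $n\ge2$ and all label-invariant problems $\Pi$, with implied constants independent of $n$ and $\Pi$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $\delta=\delta(k,\eta)>0$ such that
\[
\SPEC_\delta(\Pi)\le\WEIGH_\delta(\Pi)=O\big(\COND(\Pi^\eta)\big).
\]
\item[(b)] For every $\delta>0$, if $T=\WEIGH_\delta(\Pi)$ and $s=\SPEC_\delta(\Pi)$, then
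\[
\COND(\Pi)\le\OBL(\Pi)=O\Big(\min\Big\{T\log 2T,\ \ s\log\Big(2+\frac{\log n}{s}\Big)\Big\}\Big).
\]
\end{enumerate}
\end{theorem}

Thus, up to the slack in tolerance, the weighing model determines the query complexity within a factor logarithmic in the complexity itself. Ordinary sampling from the spectrum determines it within a factor $O(\log\log n)$. Combining the two parts gives a canonical form for testers.

\begin{corollary}\label{cor:canonical}
If a $\COND$ tester solves $\Pi^\eta$ with $q$ queries, then an oblivious tester solves $\Pi$ with $O(q\log 2q)$ queries.
\end{corollary}

Oblivious testers use only the pattern of collisions, and they run unchanged with the $\WCOND$ oracle. Corollary~\ref{cor:canonical} is our answer to the question of CCK.

\subsection{Our Bounds for Specific Label-Invariant Problems}

\begin{theorem}\label{thm:apps}
The following hold in the $\COND$ model for large $n$.
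\begin{enumerate}
\item An instance can be learned up to relabeling, to any constant accuracy $\epsilon$, with $O(\log n)$ queries. For $k=1$ the bound is $\poly(1/\epsilon)\log n$. The same bound holds for testing any label-invariant property.
\item For $n^{-1/50}\le\Delta\le(\ln n)/200$, estimating entropy within $\pm\Delta$ nats takes $\Theta(\log^2n/\Delta^2)$ queries.
\item For every sufficiently small constant $\epsilon$, testing whether two distributions are equal up to relabeling, or $\epsilon$-far under every relabeling, takes $\Omega(\log^{2/3}n)$ and $O(\log^{2/3}n\,\log\log n)$ queries.
\item Let $f:\Rk\to\mathbb R$ be Lipschitz, positively homogeneous and not linear. Estimating $\sum_xf(P(x))$ within a sufficiently small constant takes $\Theta(\log\log n)$ queries.
\end{enumerate}
\end{theorem}

Adar, Fischer and Levi~\cite{AFL} gave a label-invariant property that needs $\Omega(\log n)$ queries, and a universal tester with $O(\log n\log\log n)$ queries. Item~1 closes this gap. For items~2 and~3 we know of no earlier lower bound of comparable order. Item~4 covers total variation distance and all other Lipschitz divergences. Since $O(1)$ samples from the spectrum suffice there, it shows that the factor $\log\log n$ above cannot be reduced.

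Theorem~\ref{thm:main} does not characterize testers with no tolerance at all. In fact, part (a) becomes false if $\Pi^\eta$ is replaced by $\Pi$.

\begin{theorem}\label{thm:sep}
There is a label-invariant property of one distribution that is $\epsilon$-testable with $O(\log\log n)$ queries for every constant $\epsilon>0$, but for which distinguishing $\ell_1$-distance at most $\eta$ from at least $1/4$ needs $\Omega(\sqrt{\log n})$ queries, for every constant $\eta\in(0,1/4)$.
\end{theorem}

\subsection{Related Work}

The closest works are~\cite{CCK} and~\cite{AFL}. The latter estimates the mass of a typical element to constant accuracy with $O(\log\log n)$ queries. Passing from approximate weights to $\COND$ at a cost of $\log\log n$ per weight is thus essentially due to them. Theorem~\ref{thm:main}(a) provides a converse, and part (b) reduces the cost. Using a random set as a reference weight goes back to~\cite{FJOPS}. Other tight results concern support size~\cite{CKM}, tolerant uniformity testing~\cite{Nar} and non-adaptive equivalence testing~\cite{Kam}.

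A sample from the spectrum is a probability-revealing sample~\cite{OS} without its label. That model and $\COND$ are incomparable in general~\cite{CKM}. When probabilities are revealed, entropy estimation is known to take $\Theta(\log^2n/\Delta^2)$ queries~\cite{CR,CKOS}. For ordinary samples, general theories of symmetric properties appear in~\cite{Val,VV}, and our distance between spectra is a variant of the relative earthmover distance of~\cite{VV}.

We also borrow from statistics. Exponential latent variables that tilt a Poisson intensity are standard for normalized random measures~\cite{JLP}. We use the two-coin algorithm~\cite{GLR}, Bernoulli factories~\cite{NP,Hub} and random truncation~\cite{RG}. Theorem~\ref{thm:sep} follows the idea of Fischer and Fortnow~\cite{FF} of hiding a proof in a negligible part of the input.

\paragraph{Organisation of the paper.} Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:overview} defines the restricted models and outlines the argument. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:apps} proves Theorems~\ref{thm:apps} and~\ref{thm:sep}, and Section~\ref{sec:conclusion} lists open questions.

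\section{Notations and Preliminaries}\label{sec:prelim}

\begin{definition}[$\COND$ Query Model]
A query $(j,A)$, with $j\in[k]$ and $\emptyset\ne A\subseteq[n]$, returns $x\in A$ with probability $D_j(x)/D_j(A)$. If $D_j(A)=0$, it returns a uniform element of $A$.
\end{definition}

All complexities refer to success probability $2/3$. They are taken to be at least $1$, and are infinite if the requirements conflict. A query depends only on ratios, so it also makes sense for an unnormalized function $M:[n]\to\Rk$.

For $v\in\mathbb R^k$ put $|v|=\frac1k\sum_j|v_j|$, so that $\sum_x|P(x)|=1$. Let $\mathbf 1$ be the all-ones vector. For $M,M':[n]\to\Rk$ define
\[
d(M,M')=\min_\pi\sum_x|M(x)-M'(\pi(x))|,
\]
where $\pi$ ranges over permutations. This is the distance used in $\Pi^\eta$. For $k=1$ it is twice the total variation distance $\dtv$ after the best relabeling.

\subsection*{Histograms and Spectra}

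A \emph{test function} is a $1$-Lipschitz function $\varphi:\Rk\to\mathbb R$ with $\varphi(0)=0$. For a signed measure $\mu$, let $\|\mu\|=\sup_\varphi|\int\varphi\,d\mu|$ over test functions. The \emph{histogram} $\mu_M$ is the counting measure of the multiset $\{M(x):x\in[n]\}$.

We call any probability measure $\nu$ on $\Rk\setminus\{0\}$ a \emph{spectrum}, and put
\[
\mu_\nu(dw)=\nu(dw)/|w|,\qquad d(\nu,\nu')=\|\mu_\nu-\mu_{\nu'}\|.
\]
If $\nu_P$ is the spectrum of $P$, then $\mu_{\nu_P}$ and $\mu_P$ agree away from $0$.

\begin{lemma}\label{lem:dist}
\begin{enumerate}
\item $d(M,M')=\|\mu_M-\mu_{M'}\|$. In particular, $d(P,P')=d(\nu_P,\nu_{P'})$.
\item For every coupling of $W\sim\nu$ and $W'\sim\nu'$, we have $d(\nu,\nu')\le2\,\E\min\{1,|W-W'|/|W|\}$. In particular, $d(\nu,\nu')\le2\dtv(\nu,\nu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Kantorovich--Rubinstein duality, $\|\mu_M-\mu_{M'}\|$ is the least cost of a fractional perfect matching between the two multisets. By Birkhoff's theorem, a permutation attains it. For item~2, we have $|\varphi(w)|\le|w|$ and
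\[
\Big|\frac{\varphi(w)}{|w|}-\frac{\varphi(w')}{|w'|}\Big|
\le\frac{|w-w'|}{|w|}+|w'|\Big|\frac1{|w|}-\frac1{|w'|}\Big|\le\frac{2|w-w'|}{|w|}.\qedhere
\]
\end{proof}

Given $\gamma\in(0,1)$, a grid splits each shell $\{2^i<|w|\le2^{i+1}\}$, $i\in\mathbb Z$, into at most $K=\lceil2k/\gamma\rceil^k$ \emph{cells} of diameter at most $\gamma2^i$. Fix a point $w_c$ in each cell $c$. Then $|w-w_c|\le\gamma|w|$ for all $w\in c$.

\subsection*{Tools from Earlier Work}

We use two facts about Poisson processes~\cite{LP}. By the \emph{marking theorem}, giving the points independent marks yields a Poisson process, whose restrictions to disjoint sets are independent. By the \emph{Mecke formula}, when taking the expectation of a sum over points, the other points may be replaced by an independent copy of the process.

\begin{theorem}[\cite{Hub}]\label{thm:huber}
Given a coin of unknown bias $r\le1/4$, one can flip a coin of bias exactly $2r$ using $O(1)$ flips in expectation.
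\end{theorem}

\begin{theorem}[\cite{Val,CDVV}]\label{thm:close}
For every sufficiently small constant $\epsilon>0$, deciding whether two distributions on $[m]$ are equal or $\epsilon$-far takes $\Theta(m^{2/3})$ ordinary samples.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

\subsection{Previous Approach}

The lower bounds of~\cite{CFGM,ACK,CCK} study \emph{core-adaptive} testers. Such a tester records which earlier samples equal the new one, and which earlier query sets contain it. The second record identifies an \emph{atom} of the Venn diagram of the queries. It gives a decision tree with $2^{O(q^2)}$ nodes. The $\WCOND$ oracle of~\cite{CCK} chooses among the seen elements and the unseen part of a query with the correct probabilities. Within the unseen part, it chooses the atom in proportion to its size. This leaves trees with $q^{O(q)}$ nodes.

These proofs choose a random scale that the tester is likely to miss. Binary search finds the scale in $O(\log\log n)$ queries, so the method stops there. Our simulation does not need the tester to miss anything.

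\subsection{Oblivious Testers and Weighings}\label{sec:models}

\begin{definition}[Oblivious Tester]
An oblivious tester first takes ordinary samples from $D_1,\dots,D_k$ and sees which of them are equal. For each later query it chooses $j$, a nonempty set $O$ of these samples, and $t\in[0,1]$. The query is $(j,O\cup R)$, where $R$ contains each element outside $O$ independently with probability $t$. The tester never sees $R$. It learns only which element of $O$ was returned, or that none was.
\end{definition}

The ordinary samples are taken while there is only one atom, and afterwards it is irrelevant which unseen element is returned. So an oblivious tester behaves identically with $\COND$ and $\WCOND$.\footnote{Like $\WCOND$, we allow a query to contain both seen and unseen elements. The conclusion of~\cite{CCK} also describes its restricted class using queries that contain only one of the two kinds. We make no claim about that narrower reading.}

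\begin{definition}[$\WEIGH$ Model]
The input is a spectrum $\nu$. There are two operations, each of unit cost.
\begin{enumerate}
\item A \emph{draw} creates a token with an independent hidden weight $W\sim\nu$. It reveals a \emph{source} $J\in[k]$ with $\Pr[J=j\mid W]=W_j/(k|W|)$.
\item A \emph{weighing} $(j,O,u)$ names a set $O$ of tokens and a time $u\ge0$. Each token of $O$ gets a fresh exponential clock whose rate is the $j$-th coordinate of its weight. The answer is the token whose clock rings first, or $\bot$ if none rings before time $u$.
\end{enumerate}
\end{definition}

For $\nu=\nu_P$, the source tells which $D_j$ produced the sample. We define $\WEIGH_\delta(\Pi)$ as the least number of operations that gives the answer for $P$ on every spectrum $\nu$ with $d(\nu,\nu_P)\le\delta$, for every $\YES$ or $\NO$ instance $P$. We define $\SPEC_\delta(\Pi)$ in the same way, for algorithms that see independent samples $W\sim\nu$. Such an algorithm can generate sources and weighings itself, so $\SPEC_\delta(\Pi)\le\WEIGH_\delta(\Pi)$.

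\subsection{High-Level Framework}

\paragraph{From $\COND$ to weighings.} A tolerant tester may be run on any instance close to a relabeling of the input. We run it on a random one, obtained by scattering a Poisson process of weights over $[n]$ on top of a small known background. A conditional sample is the winner of a race between exponential clocks. After a race, the points that have not rung still form a Poisson process, with an explicit and \emph{smaller} intensity. This holds however the queries overlap. New points can therefore be generated by rejection sampling from the spectrum. The background ends each race quickly, so only a constant number of proposals is needed. Very heavy and very light elements are not suited to this construction. They occupy a constant number of scales, so we learn them and put them in the background.

\paragraph{From weighings to $\COND$.} A random set of density $t$ has expected mass at most $t$, but its mass need not be concentrated. We use two experiments whose unknown biases have an exactly known ratio. They give a coin of bias $D(O)/(D(O)+t)$, from which we build weighings. To estimate many weights, we first sort the samples approximately, using one query per sample. The search for each weight then starts from the previous one.

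\section{Simulating Conditional Queries by Weighings}\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}(a). We define the random instance, deduce the theorem from two lemmas, and then prove the lemmas.

\subsection{The Distribution over Instances}

\begin{definition}[Poisson Instance]
Let $\nu$ be a spectrum, let $\chi:\Rk\to[0,1]$ satisfy $\int\chi\,d\mu_\nu<\infty$, and let $G:[n]\to\Rk$ be a \emph{background}. Give each $x\in[n]$ an independent Poisson process of \emph{points} in $\Rk$, with intensity $\chi\mu_\nu/n$. The Poisson instance $M=M(\nu,\chi,G)$ assigns to $x$ the sum of $G(x)$ and the points at $x$.
\end{definition}

We call $\chi$ \emph{admissible} if a coin of bias $\chi(W)$ can be flipped with at most $2k$ weighings of a token of weight $W$. For example, $\chi\equiv1$ is admissible. Note that $k$ weighings give a coin of bias $e^{-\langle u,W\rangle}$ for any $u\in\Rk$.

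\subsection{Proof of Theorem~\ref{thm:main}(a)}

\begin{lemma}\label{lem:sim}
Let $\chi$ be admissible, and let every coordinate of every $G(x)$ be at least $\gamma/n$, where $0<\gamma\le1$. There is a $\WEIGH$ algorithm that, given $G$, answers adaptive $\COND$ queries so that the transcript has exactly the same law as on the random instance $M(\nu,\chi,G)$. In expectation, each query costs at most $k/\gamma$ draws and $O(k^2/\gamma)$ weighings.
\end{lemma}

\begin{lemma}\label{lem:close}
For every $k$ and $\gamma\in(0,1)$ there are $\delta>0$ and $C$ such that the following holds for all $n$. There are an admissible $\chi$ and a $\WEIGH$ algorithm with $C$ operations that outputs a background $G$ with all coordinates at least $\gamma/n$. If $d(\nu,\nu_P)\le\delta$ for an instance $P$, then with probability at least $0.95$,
\[
d\big(M(\nu,\chi,G),P\big)\le C_0\gamma,
\]
where $C_0\ge1$ is an absolute constant.
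\end{lemma}

We may assume $\eta\le1$. Put $\gamma=\eta/(2C_0)$, and amplify a tester for $\Pi^\eta$ to success probability $0.95$. Compute $G$ by Lemma~\ref{lem:close}, and run the tester using Lemma~\ref{lem:sim}.

Normalizing the $j$-th coordinate $M_j$ of $M$ moves it by $|\sum_xM_j(x)-1|$ in $\ell_1$. This is at most the distance from $M_j$ to any distribution. So normalization at most doubles $d(M,P)$, and with probability $0.95$ the normalized instance is within $\eta$ of $P$. We stop if the simulation exceeds $20$ times its expected cost bound. The answer is correct with probability at least $0.85$, and the cost is $C+O(k^2/\eta)\cdot\COND(\Pi^\eta)$. \qed

\subsection{Proof of Lemma~\ref{lem:sim}}

We first describe an implementation of the true oracle for $M$. It keeps a list of \emph{revealed} points and an \emph{exposure} $u(x)\in\Rk$ for each $x$. Initially the list is empty and $u\equiv0$. It handles a query $(j,A)$ as follows.
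\begin{enumerate}
\item Give each $x\in A$ a background clock of rate $G_j(x)$. Let $\tau$ be the first time one of them rings.
\item Give each point $w$ located in $A$ a fresh clock of rate $w_j$. Reveal all hidden points whose clocks ring before $\tau$.
\item Return the location of the earliest of all these clocks. Add $\tau$ to $u_j(x)$ for every $x\in A$.
\end{enumerate}
The clocks at $x$ have total rate $M_j(x)$, so this is a correct $\COND$ oracle.

We claim the following invariant. Conditioned on the history, including the weights of the revealed points, the hidden points form a Poisson process whose intensity at $x$ is
\begin{equation}\label{eq:hidden}
\chi(w)\,e^{-\langle u(x),w\rangle}\,\frac{\nu(dw)}{n|w|}.
\end{equation}
It holds initially. Given the history, the next query and $\tau$ are independent of the hidden points, so we condition on them too. Mark the hidden points in $A$ by their clocks. Those that ring before $\tau$ and those that do not form independent Poisson processes. The second has its intensity multiplied by $e^{-\tau w_j}$, which proves the invariant. The first has, at location $x\in A$ and ringing time $z\in[0,\tau]$, the intensity
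\begin{equation}\label{eq:new}
\frac kn\cdot\Big[\frac{w_j}{k|w|}\cdot\chi(w)\cdot e^{-\langle u(x),w\rangle-zw_j}\Big]\,\nu(dw)\,dz.
\end{equation}

The simulator represents revealed points by tokens, and stores their locations and all exposures. It performs Step~1 itself. It then generates \emph{proposals} $(x,z)\in A\times[0,\tau]$ as a Poisson process of rate $k/n$ for each $x$. For each proposal it draws a token. It keeps the token if the source is $j$ and coins of biases $\chi(W)$ and $e^{-\langle u(x),W\rangle-zW_j}$ both come up heads. Given $W=w$, the probability of keeping it is the bracket in~\eqref{eq:new}. So the kept tokens have exactly the law of the newly revealed points.

Let $\tau'$ be the minimum of $\tau$ and the times of the kept proposals. Let $O$ be the set of tokens in $A$ revealed by earlier queries. The simulator makes the weighing $(j,O,\tau')$. If the answer is a token, it returns that token's location. Otherwise it returns the location that rang at time $\tau'$. This is Step~3. By induction, the histories of the oracle and of the simulator have the same law.

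The expected number of proposals is
\[
\frac{k|A|}{n}\,\E\tau=\frac{k|A|}{n\,G_j(A)}\le\frac k\gamma,
\]
and each needs at most $3k$ weighings. \qed

\subsection{Proof of Lemma~\ref{lem:close}}

In this proof, constants in $O(\cdot)$ are absolute. Use the cells with parameter $\gamma$, and set
\[
a=K/\gamma^2,\qquad b=a+\gamma n,\qquad
\chi(w)=e^{-a|w|}-e^{-b|w|}=e^{-a|w|}\big(1-e^{-\gamma n|w|}\big).
\]
This $\chi$ is admissible, and $\chi(w)\le\min\{e^{-a|w|},\gamma n|w|\}$. If $\varphi$ is a test function, so are $e^{-a|w|}\varphi(w)$ and $e^{-b|w|}\varphi(w)$, because $(1+z)e^{-z}\le1$. Hence $\|\chi\mu\|\le2\|\mu\|$ for every $\mu$.

Let $\mathcal L_\nu(u)=\E_{W\sim\nu}e^{-\langle u,W\rangle}$. The part of the input removed by $\chi$ is nearly determined by a constant number of these values.

\begin{claim}\label{clm:laplace}
There are a finite set $U\subset(0,\infty)^k$ and $\zeta>0$, depending only on $k$ and $\gamma$, with the following property. If instances $P,P_0$ on $[n]$ satisfy $|\mathcal L_{\nu_P}-\mathcal L_{\nu_{P_0}}|\le\zeta$ on $U\cup bU$, then $\|(1-\chi)(\mu_P-\mu_{P_0})\|\le12\gamma$.
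\end{claim}

We prove the claim at the end of the subsection.

\paragraph{Choosing the background.} The function $|w|e^{-\langle u,w\rangle}$ has Lipschitz constant at most $1+\max_ju_j/\min_ju_j$. This bound is unchanged when $u$ is scaled. So there is $\delta\le\gamma$, independent of $n$, such that $d(\nu,\nu_P)\le\delta$ implies $|\mathcal L_\nu-\mathcal L_{\nu_P}|\le\zeta/4$ on $U\cup bU$.

With $C=C(k,\gamma)$ operations, estimate $\mathcal L_\nu$ within $\zeta/4$ on this set, with probability $0.99$. Choose any instance $P_0$ on $[n]$ whose values are within $\zeta/2$ of the estimates, or an arbitrary one if there is none. Suppose the estimates are accurate. Then $P$ itself qualifies, and the claim applies to $P$ and $P_0$. Fix such a $P_0$.

Independently for each $x$, \emph{retain} $P_0(x)$ with probability $1-\chi(P_0(x))$. Let $G(x)$ be $(\gamma/n)\mathbf 1$, plus $P_0(x)$ if it is retained. Call the retained weights and the Poisson points \emph{items}, and let $\Gamma$ be their counting measure. We compare $\mu_P$, $\E\Gamma$, $\Gamma$ and $\mu_M$ in turn.

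\paragraph{The mean.} We have $\E\Gamma=(1-\chi)\mu_{P_0}+\chi\mu_\nu$. Therefore
\[
\|\E\Gamma-\mu_P\|\le\|(1-\chi)(\mu_{P_0}-\mu_P)\|+\|\chi(\mu_\nu-\mu_P)\|\le14\gamma.
\]

\paragraph{The fluctuation.} Moving each weight to the chosen point of its cell gives
\[
\|\Gamma-\E\Gamma\|\le\gamma\int|w|\,d(\Gamma+\E\Gamma)+\sum_c|w_c|\,|\Gamma(c)-\E\Gamma(c)|.
\]
The first term has expectation at most $4\gamma$. By independence, $\Var\Gamma(c)\le\int_c\chi\,d(\mu_{P_0}+\mu_\nu)$. Since $|w_c|\le2|w|$ on $c$,
\[
|w_c|^2\Var\Gamma(c)\le4\,(\nu_{P_0}+\nu)(c)\,\sup_{w\in c}|w|e^{-a|w|}.
\]
By Cauchy--Schwarz, the second term has expectation at most
\[
\Big(8K\sum_{i\in\mathbb Z}2^{i+1}e^{-a2^i}\Big)^{1/2}=O\big(\sqrt{K/a}\big)=O(\gamma).
\]

\paragraph{The collisions.} Call an item \emph{crowded} if its location holds a Poisson point other than itself. At each location, at most one item is not crowded. So for every test function,
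\[
\Big|\varphi(M(x))-\sum_{\text{items $w$ at $x$}}\varphi(w)\Big|\le\frac\gamma n+2\sum_{\text{crowded $w$ at $x$}}|w|.
\]
The expected number of Poisson points at a location is $\frac1n\int\chi\,d\mu_\nu\le\gamma$. By independence and the Mecke formula, the crowded items have expected total norm at most $2\gamma$. Hence $\E\|\mu_M-\Gamma\|\le5\gamma$.

Adding the three bounds and using Lemma~\ref{lem:dist} gives $\E\,d(M,P)=O(\gamma)$. Markov's inequality proves the lemma. \qed

\begin{proof}[Proof of Claim~\ref{clm:laplace}]
For a test function $\varphi$ define
\[
f_1(w)=\frac{1-e^{-a|w|}}{|w|}\min\{1,(2-|w|)_+\}\,\varphi(w),\qquad
f_2(v)=\frac{e^{-|v|}(1-e^{-|v|/\gamma^2})}{|v|}\,b\,\varphi(v/b),
\]
both equal to $0$ at the origin. We have $1-\chi(w)=(1-e^{-a|w|})+e^{-b|w|}$, and the weights of an instance have norm at most $1$. Thus
\[
\Big|\int(1-\chi)\varphi\,d\mu_P-\E_{W\sim\nu_P}\big[f_1(W)+f_2(bW)\big]\Big|
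\le\sum_x|P(x)|e^{-b|P(x)|/\gamma^2}\le\frac{n\gamma^2}b\le\gamma,
\]
and likewise for $P_0$.

The function $v\mapsto b\varphi(v/b)$ is again a test function. So, over all $\varphi$ and $n$, the functions $f_1,f_2$ are uniformly bounded, uniformly Lipschitz, and vanish uniformly at infinity. By Arzel\`a--Ascoli, they have a finite $\gamma$-net in the supremum norm. By Stone--Weierstrass, the functions $e^{-\langle u,\cdot\rangle}$ with $u\in(0,\infty)^k$ span a dense subspace of $C_0(\Rk)$. Hence each $f_i$ is within $2\gamma$ of one of finitely many linear combinations of them.

Let $U$ contain the exponents in these combinations. Choose $\zeta$ so that $\zeta$ times the $\ell_1$ norm of each coefficient vector is at most $\gamma$. The two integrals then differ by at most $2\gamma+2(4\gamma+\gamma)=12\gamma$.
\end{proof}

\section{Simulating Weighings by Oblivious Queries}\label{sec:upper}

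In this section we prove Theorem~\ref{thm:main}(b). Implied constants may depend on $k$ and on the accuracy parameters $\gamma,\delta$. We request ordinary samples as they are needed. Once a query budget is fixed, they can all be taken in advance, at the cost of a factor $k+1$. The procedures below are then oblivious.

\subsection{Comparing with a Known Weight}

Fix one input distribution $D$. Put $g(w)=\E_{Y\sim D}\frac{w}{w+D(Y)}$, an increasing function with $g(0)=0$. A \emph{duel} of $x$ draws $Y\sim D$ and queries $\{x,Y\}$, using a fair coin instead if $Y=x$. The element $x$ wins with probability $g(D(x))$. Since $g(w)\ge\frac12\Pr[D(Y)\le w]$,
\begin{equation}\label{eq:g}
\Pr_{X\sim D}\big[g(D(X))\le z\big]\le2z\qquad\text{for all }z\ge0.
\end{equation}
A \emph{$t$-coin} for a number $w$ is a coin of bias $w/(w+t)$.

\begin{lemma}\label{lem:coin}
Let $O$ be a set of samples with $w=D(O)>0$. For any $t>0$, a $t$-coin for $w$ can be flipped with $O(1/g(w))$ queries in expectation, even conditioned on its outcome.
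\end{lemma}
\begin{proof}
First let $t\le1$. Let $R$ be a fresh random subset of $[n]\setminus O$ of density $t$. Consider four experiments.
\begin{enumerate}
\item Query $O\cup R$, and succeed if the answer is not in $O$.
\item Succeed with probability $t$.
\item Draw $y\sim D$. If $y\notin O$, query $O\cup\{y\}\cup R$, and succeed if the answer is in $O$.
\item Draw $y\sim D$, and succeed if $y\in O$.
\end{enumerate}
Let $a_i$ be the success probability of experiment $i$, and let $Z=\sum_{y\notin O}D(y)\,\E\frac1{w+D(R\cup\{y\})}$. Conditioning on $y\in R$ gives $a_1=tZ$. Also $a_3=wZ$. Hence
\[
a_1+a_2=t(Z+1),\qquad a_3+a_4=w(Z+1).
\]
Run uniformly chosen experiments until one succeeds. Output heads if it is experiment 3 or 4. The bias is $w/(w+t)$, and the number of rounds is independent of the outcome.

If $t\le w$, then $\E D(R)\le w$, and Jensen's inequality gives
\[
a_3+a_4\ge\sum_{y\notin O}D(y)\frac w{2w+D(y)}+D(O)\ge\frac{g(w)}2.
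\]
The quantity $a_1+a_2$ increases with $t$, and equals $a_3+a_4$ at $t=w$. So it is at least $g(w)/2$ when $t\ge w$. In both cases a round succeeds with probability at least $g(w)/8$.

For $t>1$, flip a $1$-coin. On tails, output tails. On heads, output heads with probability $1/t$ and otherwise restart. The odds are $w:t$, and each attempt stops with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $u>0$ and $\beta\in(0,1/2)$. Outside a failure event of probability $\beta$, a coin of bias $1-e^{-uw}$ can be flipped using an expected $O(\log(1/\beta))$ flips of $t$-coins for $w$.
\end{lemma}
\begin{proof}
Let $N=7\ln(2/\beta)$, $t=N/u$ and $r=w/(w+t)$, so that $uw=Nr/(1-r)$. After $O(N)$ flips we can assert one of $r\ge1/8$ and $r\le1/4$, and be wrong with probability at most $\beta/2$. In the first case output heads, since $e^{-uw}\le\beta/2$.

In the second case, Theorem~\ref{thm:huber} gives coins of bias $2r$. As in~\cite{NP}, write $r/(1-r)=\sum_{i\ge1}2^{-i}(2r)^i$. Choosing $i$ with probability $2^{-i}$ and requiring $i$ heads gives a coin of bias $r/(1-r)$ at constant expected cost. Flip a $\mathrm{Poisson}(N)$ number of these coins. At least one is heads with probability $1-e^{-uw}$.
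\end{proof}

The next lemma turns noisy comparisons with $w$ into exact comparisons with a single random number. Thus the law of the result of a search does not depend on where the search starts.

\begin{lemma}\label{lem:estimate}
Let $0<w\le1$, $\gamma\in(0,1)$ and $m\in\mathbb N$. Let $L$ be a random variable with $\Pr[L\ge t]=w/(w+t)$, and let the \emph{level} $\lambda$ be $\lceil\log_2(1/L)\rceil$ clipped to $[0,m]$. Given any guess $\lambda'\in\{0,\dots,m\}$, one can sample $\lambda$ with $O(\ln(e+|\lambda-\lambda'|))$ flips of $t$-coins for $w$. With $\poly(1/\gamma)$ further flips one obtains $\hat w>0$ such that $|\hat w-w|\le\gamma\max\{w,2^{-m}\}$ with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
We sample $L$ lazily. Suppose the answers so far say that $a\le L<b$. For $a<t<b$,
\[
\Pr[L\ge t\mid a\le L<b]=\frac{b-t}{b-a}\cdot\frac{w+a}{w+t}
=\frac{b-t}{b-a}\Big(\frac w{w+t}+\frac at\cdot\frac t{w+t}\Big),
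\]
where the first factor is $1$ if $b=\infty$. One $t$-coin therefore answers the question ``is $L\ge t$?''. A doubling search from $\lambda'$, followed by binary search, finds $\lambda$.

With probability at least $1-\gamma/2$ we have $\gamma/4\le L/w\le4/\gamma$. Then $t=2^{-\lambda}$ is within a factor $8/\gamma$ of $\max\{w,2^{-m}\}$. In particular $w/t\le8/\gamma$. So $\poly(1/\gamma)$ flips of the $t$-coin give a positive estimate of the odds $w/t$ with error at most $\gamma^2/8$, except with probability $\gamma/2$. Multiply it by $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

\begin{lemma}\label{lem:weigh}
For all $\delta>0$ and $T$ there is an oblivious procedure with $O(T\log2T)$ queries that simulates $T$ adaptive $\WEIGH$ operations, up to error $0.1$ in total variation, on some spectrum $\nu$ with $d(\nu,\nu_P)\le\delta$.
\end{lemma}

\begin{lemma}\label{lem:batch}
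For all $\delta>0$ and $n$ there is a set $V$ of $O(\log n)$ weights with the following property. For every $s$, an oblivious procedure with an expected $O(s\log(2+(\log n)/s))$ queries outputs $s$ independent samples from a spectrum $\nu$ on $V$ with $d(\nu,\nu_P)\le\delta$. The spectrum $\nu$ is unchanged when $P$ is relabeled. For $k=1$ the implied constants are $\poly(1/\delta)$.
\end{lemma}

Amplify the $\WEIGH$ or $\SPEC$ algorithm to success probability $0.9$, and run it using the corresponding lemma. In the second case, stop at ten times the expected cost bound. The answer is correct with probability at least $0.8$. \qed

\subsection{Proof of Lemma~\ref{lem:weigh}}

Let $\gamma$ be a small constant multiple of $\min\{\delta,1\}/k$, and let $\beta$ be a small constant multiple of $\gamma/T^2$. Write $g_j$ for the function $g$ of $D_j$. We must avoid elements whose coins are expensive, and we must handle tokens that come from the same element.

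\paragraph{Draws.} A token is generated as follows.
\begin{enumerate}
\item Choose $J\in[k]$ uniformly and draw $x\sim D_J$.
\item For each $j$, run $O(\gamma^{-1}\log(1/\beta))$ duels of $x$ in $D_j$. Let $I$ be the set of $j$ for which $x$ wins at least a $2\gamma$ fraction. If $J\notin I$, restart. Otherwise let $W$ be $P(x)$ with the coordinates outside $I$ set to zero.
\item Flip a $\beta$-coin for $W_j$, for each $j\in I$. If all are tails, the token is \emph{implicit}. It has weight $W$ and source $J$.
\item Otherwise the token is \emph{explicit}. Estimate each $W_j$, $j\in I$, by Lemma~\ref{lem:estimate} with $m=\lceil\log_2(1/(\gamma\beta))\rceil$. The weight of the token is the known vector $\hat W$ of estimates, with zeros outside $I$. Draw a new source with probabilities proportional to $\hat W$.
\end{enumerate}
The tokens are independent, and their weights have a common law $\nu$. Given $x$, $I$ and the event that the token is implicit, $J=j$ has probability proportional to $W_j$. So in both cases the source has the required law.

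By the Chernoff bound, Step~2 includes a given $j$ with $g_j(D_j(x))\ge4\gamma$, and excludes one with $g_j(D_j(x))<\gamma$, except with probability $\beta$. By~\eqref{eq:g}, a restart has probability at most $9\gamma$. In a single attempt, the expectation of $|P(x)-W|/|P(x)|$ is exactly this probability. A token with $|W|<\gamma\beta$ becomes explicit with probability at most $k\gamma$. An explicit token with $|W|\ge\gamma\beta$ has $|\hat W-W|\le2\gamma|W|$, except with probability $k\gamma$. Couple the final weight with the value $P(x)\sim\nu_P$ of the first attempt. Lemma~\ref{lem:dist} gives $d(\nu,\nu_P)=O(k\gamma)\le\delta$.

\paragraph{Weighings.} Consider a weighing $(j,O,u)$. Generate the clocks of the explicit tokens directly, and let $u'$ be the minimum of $u$ and their ringing times. Let $O'$ consist of the elements underlying the implicit tokens in $O$ that have $j\in I$. If $O'\neq\emptyset$, flip a coin of bias $1-e^{-u'D_j(O')}$, using Lemmas~\ref{lem:coin} and~\ref{lem:exp}. On heads, query $(j,O')$ and return the corresponding token. In all other cases, return the earliest explicit token if it rang before $u$, and $\bot$ if none did. The time and the winner of an exponential race are independent. So this is correct provided that implicit tokens have distinct elements.

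\paragraph{Error and cost.} There are three bad events. The first is that two implicit tokens share an element. An attempt produces an implicit token with a given element $x$ with probability at most
\[
\frac1k\sum_jD_j(x)\frac\beta{\beta+D_j(x)}\le\beta.
\]
So this event has probability $O(T^2\beta)$. The second is that some $I$ contains a $j$ with $g_j(D_j(x))<\gamma$, which has probability $O(kT\beta)$. The third is a failure in Lemma~\ref{lem:exp}, which has probability at most $T\beta$. The total is at most $0.05$.

Until a bad event occurs, every $t$-coin has expected cost $O(1/\gamma)$, because $g_j$ is increasing. Each operation then has expected cost $O(\log(1/\beta))=O(\log2T)$. Stopping at $20$ times the expected total proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:batch}}

Choose $\gamma$ as above. Put $N=\lceil\gamma^{-2}\rceil$ and $m=\lceil\log_2n\rceil$. Draw $x_1,\dots,x_s$ from $\frac1k\sum_jD_j$. For each coordinate $j$, do the following.
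\begin{enumerate}
\item For each index $i$, run two batches of $N$ duels of $x_i$ in $D_j$. The index \emph{passes} if $x_i$ wins at least once in each batch. If it fails, its estimate is $0$.
\item Order the elements of passing indices by repeatedly querying $D_j$ on those that remain and removing the answer. Order the passing indices accordingly, keeping copies of an element together.
\item In this order, estimate $D_j(x_i)$ by Lemma~\ref{lem:estimate}. Use the previous level as the guess, starting from $0$.
\end{enumerate}
This gives a vector $\hat W$ for each index. Let $V$ consist of the points $w_c$ of the cells that meet $\{\gamma/n\le|w|\le2\}$. If $\hat W$ is in this range, output the point of its cell. Otherwise output a fixed point of $V$.

\paragraph{Correctness.} The guess does not affect the law of an estimate. So, given $x_1,\dots,x_s$, the outputs are independent, and the law of the $i$-th depends only on $P$ and $x_i$. The outputs are therefore independent samples from one spectrum $\nu$, which does not depend on the labels.

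Let $W=P(x_i)$. If $g_j(W_j)\ge\gamma$, the index fails in coordinate $j$ with probability at most $2e^{-1/\gamma}\le2\gamma$. By~\eqref{eq:g}, failed coordinates contribute
\[
\E\sum_j\frac{W_j}{k|W|}\,[\text{$j$ fails}]=\frac1k\sum_j\Pr_{X\sim D_j}[\text{$j$ fails}]\le4\gamma
\]
to the expected relative error. Except with probability $k\gamma$, the other coordinates contribute an absolute error of at most $\gamma(|W|+1/n)$. Since $\E[1/|W|]\le n$, we get $\E\min\{1,|\hat W-W|/|W|\}=O(k\gamma)$.

The vector $\hat W$ is out of range only if $|\hat W-W|>|W|/2$ or $|W|<2\gamma/n$. This has probability $O(k\gamma)$. Rounding within a cell adds relative error $O(\gamma)$. Lemma~\ref{lem:dist} gives $d(\nu,\nu_P)\le\delta$.

\paragraph{Cost.} Fix $j$, and write $g_i$ for $g_j(D_j(x_i))$. Steps~1 and~2 cost $O(s)$. For a passing index let $h_i$ be the distance between its level $\lambda_i$ and its guess. For a failing index let $h_i=0$.

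The order in Step~2 has the law of the increasing order of independent exponential variables $Z_x$ of rates $D_j(x)$. Let $\kappa_i$ be $\log_2Z_{x_i}$ clipped to $[0,m]$. These numbers are nondecreasing along the order. Also $|\lambda_i-\kappa_i|\le1+|\log_2(L_iZ_{x_i})|$, where $L_i$ is the variable of Lemma~\ref{lem:estimate}. The law of the product $L_iZ_{x_i}$ does not depend on $D_j(x_i)$, and its logarithm is integrable. Hence
\[
\E\sum_ih_i\le m+2\,\E\sum_{i\text{ passes}}|\lambda_i-\kappa_i|\le m+O(s).
\]
Index $i$ passes with probability at most $(Ng_i)^2$, so $\E\sum_{i\text{ passes}}g_i^{-2}\le N^2s$. By Lemmas~\ref{lem:coin} and~\ref{lem:estimate}, the expected cost of Step~3 is at most $\poly(1/\gamma)$ times
\[
\E\sum_{i\text{ passes}}\frac{\ln(e+h_i)}{g_i}
\le N\sqrt s\,\Big(\E\sum_i\ln^2(e+h_i)\Big)^{1/2}
\le Ns\ln\Big(e+\frac{m+O(s)}s\Big).
\]
Here we used Cauchy--Schwarz and the concavity of $\ln^2(e+h)$ for $h\ge0$. \qed

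\section{Bounds for Label-Invariant Problems}\label{sec:apps}

\subsection{Lifting Ordinary Sample Lower Bounds}

Throughout this section $n$ is large, and
\[
m=\Big\lfloor\frac{\log_2n}{12}\Big\rfloor,\qquad w_i=4^in^{-1/3}\le n^{-1/6}\quad(i\in[m]),\qquad\xi=n^{-1/15}.
\]
For a distribution $r$ on $[m]$, let $\nu^r$ be the spectrum (with $k=1$) that has mass $r_i$ at $w_i$. For any signs, the piecewise linear function with $\varphi(0)=0$ and $\varphi(w_i)=\pm\frac35w_i$ is a test function. Hence
\begin{equation}\label{eq:far}
d(\nu^r,\nu^{r'})\ge\tfrac35\|r-r'\|_1.
\end{equation}
Define $M_r$ by giving every element weight $1/n$, and then adding $w_i$ to $N_i=\lfloor(1-\xi)r_i/w_i\rfloor$ elements for each $i$, on disjoint sets. Let $D_r$ be its normalization. The total mass of $M_r$ is $2-O(\xi)$. Its histogram is within $O(\xi)$ of $\mu_{\nu^r}$ plus $n$ atoms at $1/n$. Consequently,
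\begin{equation}\label{eq:liftfar}
d(D_r,D_{r'})\ge\tfrac3{10}\|r-r'\|_1-O(\xi).
\end{equation}

\begin{lemma}\label{lem:lift}
Suppose all $r_i\ge1/(2m)$, and let $q\le n^{1/20}$. Then $q$ adaptive $\COND$ queries to a uniformly random relabeling of $D_r$ can be simulated, up to error $o(1)$, with an expected number of at most $q$ ordinary samples from $r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sim} with $\nu=\nu^r$, $\chi\equiv1$ and $G\equiv1/n$. Each query costs at most one draw in expectation, and weighings need no samples once the weights are known.

The expected number of points is at most $n^{1/3}$, so with probability $1-o(1)$ their locations are distinct. The number of points of weight $w_i$ is Poisson with mean $r_i/w_i\ge n^{1/6}/(2m)$. By Chebyshev's inequality, with probability $1-o(1)$ all $m$ counts are within a factor $1\pm\xi$ of their means.

On these events, mark a uniformly random subset of the points of each weight $w_i$, leaving $N_i$ unmarked. Deleting the marked points gives a uniformly random relabeling of $M_r$. Use the same clocks for the runs before and after deletion. They agree until a marked point wins a race. Given $M$, the run on $M$ is independent of the marks, and each point is marked with probability at most $3\xi$. So the runs differ with probability at most $3q\xi=o(1)$.
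\end{proof}

\subsection{Proof of Theorem~\ref{thm:apps}}

\paragraph{Learning up to relabeling.} Apply Lemma~\ref{lem:batch} with $\delta=\epsilon/4$ and $s=O(|V|/\epsilon^2)$. With probability $0.9$, the empirical distribution $\hat\nu$ has $\dtv(\hat\nu,\nu)\le\epsilon/8$, and so $d(\hat\nu,\nu_P)\le\epsilon/2$. Output any instance $P'$ with $d(\hat\nu,\nu_{P'})\le\epsilon/2$. Lemma~\ref{lem:dist} gives $d(P,P')\le\epsilon$. The cost is $O(s+\log n)=O(\log n)$.

\paragraph{Entropy: lower bound.} Let $\beta=2\Delta/m\le1/8$. Let $r^\pm$ put mass $1/(2m)$ on every point, an additional $\frac14\pm\beta$ on $1$, and an additional $\frac14\mp\beta$ on $m$. From the definition of $D_r$, its entropy is
\[
H(D_r)=\frac12\ln(2n)+\frac12\sum_ir_i\ln\frac2{w_i}\pm O(\xi\ln n).
\]
So $H(D_{r^+})-H(D_{r^-})=\beta(m-1)\ln4-o(\Delta)>2\Delta$. By Lemma~\ref{lem:lift}, an estimator with $q\le n^{1/20}$ queries distinguishes $r^+$ from $r^-$, with constant advantage, using $O(q)$ samples. Their squared Hellinger distance is $O(\beta^2)$. Hence $q=\Omega(m^2/\Delta^2)$. If $q>n^{1/20}$, this bound holds because $\Delta\ge n^{-1/50}$.

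\paragraph{Entropy: upper bound.} Let $\ell=2\ln n$. Draw $x\sim D$ and a uniform $\theta\in[-\ell,\ell]$. Flip an $e^{-\theta}$-coin for $w=D(x)$, and let $Y$ be the indicator of tails. Then
\[
2\ell\,\E[Y\mid x]=\int_{-\ell}^{\ell}\frac{d\theta}{1+we^\theta}
=\ell+\ln\frac1w+\ln(1+we^{-\ell})-\ln\Big(1+\frac{e^{-\ell}}w\Big).
\]
Averaging over $x$ gives $|2\ell\,\E Y-\ell-H(D)|\le2/n$.

Let $N$ be the number of queries that this experiment needs. By Lemma~\ref{lem:coin}, Jensen's inequality and~\eqref{eq:g},
\[
\E\sqrt N=O\big(\E\,g(D(x))^{-1/2}\big)=O(1).
\]
Draw an independent budget $B$ with $\Pr[B\ge i]=i^{-1/2}$ for integers $i\ge1$, and run the experiment for at most $B$ queries. Output $Y\sqrt N$ if it finishes, and $0$ otherwise. The output has mean $\E Y$ and second moment at most $\E\sqrt N$. The expected cost is $\E\sum_{i\le N}i^{-1/2}\le2\E\sqrt N$. By Chebyshev's and Markov's inequalities, averaging $O(\ell^2/\Delta^2)$ repetitions estimates $H(D)$ within $\Delta$ using $O(\ell^2/\Delta^2)$ queries.

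\paragraph{Equivalence up to relabeling.} Apply Lemma~\ref{lem:batch} to each distribution separately, with $k=1$ and $\delta=\epsilon/4$. If $d(D_1,D_2)=0$, the two output laws are equal. If $d(D_1,D_2)\ge\epsilon$, they are $\epsilon/4$-far in total variation, by Lemma~\ref{lem:dist}. By Theorem~\ref{thm:close}, $s=O(\log^{2/3}n)$ samples suffice, which gives the upper bound.

For the lower bound, take two unknown distributions on $[m]$, and average each with the uniform distribution to obtain $r$ and $r'$. Using Lemma~\ref{lem:lift} twice, run the tester on independent random relabelings of $D_r$ and $D_{r'}$. If $r=r'$, these are equal up to relabeling. If $r$ and $r'$ are far, they are far under every relabeling, by~\eqref{eq:liftfar}. Theorem~\ref{thm:close} gives $q=\Omega(m^{2/3})$.

\paragraph{Divergences.} We have $\sum_xf(P(x))=\E_{W\sim\nu_P}[f(W)/|W|]$, and a constant multiple of $f$ is a test function. So Lemma~\ref{lem:batch} with $s=O(1)$ gives the upper bound.

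For the lower bound, note that $f$ is not affine on $\Sigma=\{v\in(0,\infty)^k:|v|=1\}$. Choose $v,v'\in\Sigma$ with $f(\frac{v+v'}2)\ne\frac12(f(v)+f(v'))$. The point mass at $\frac{v+v'}2$ and the uniform law on $\{v,v'\}$ have the same mean. Mix each, in the same small proportion, with a suitable point of $\Sigma$ near $\mathbf1$. This gives finitely supported laws $\sigma_0,\sigma_1$ on $\Sigma$ with mean $\mathbf1$ and $\E_{\sigma_0}f\ne\E_{\sigma_1}f$.

Let $\nu_c$, for $c\in\{0,1\}$, be the law of $e^{-\Lambda}Y$, where $Y\sim\sigma_c$ and $\Lambda$ is independent and uniform on $[\frac16\ln n,\frac13\ln n]$. Consider its Poisson instance with $\chi\equiv1$ and $G\equiv\mathbf1/n$. With probability $1-o(1)$ there are $o(n)$ points, all at distinct locations. The sums of $w_j$ and of $f(w)$ over the points have means $1$ and $\E_{\sigma_c}f$, and variances $O(n^{-1/6})$. So with probability $1-o(1)$ the normalized instance has value $\frac12(f(\mathbf1)+\E_{\sigma_c}f)+o(1)$. By Lemma~\ref{lem:sim}, a $q$-query estimator distinguishes $\nu_0$ from $\nu_1$ with $T=O(q)$ operations in the $\WEIGH$ model.

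Suppose $T\le\frac13\log_2\ln n$, and generate $T$ tokens in advance. Under either law, the sources are uniform and independent of the values $\Lambda$. Define the \emph{ideal} answer to $(j,O,u)$ as the token of $O$ with least $\Lambda$ if this value is below $\ln u$, and as $\bot$ otherwise. The run with ideal answers has the same law for $c=0$ and $c=1$.

Fix the algorithm's randomness, the sources and the relative order of the values $\Lambda$. Each ideal answer now has two possibilities, so the ideal run can use fewer than $2^T$ different times $u$. The unordered set of values $\Lambda$ is independent of what we fixed. Put $h=\sqrt{\ln n}$. The probability that some $\Lambda$ is within $h$ of another, or of one of these numbers $\ln u$, is $O((T^2+2^TT)h/\ln n)=o(1)$. Otherwise each true answer is the ideal one, except with probability $O(Te^{-h})$. So the distinguishing advantage is $o(1)$, and $q=\Omega(\log\log n)$. \qed

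\subsection{Proof of Theorem~\ref{thm:sep}}

Let $S\subseteq[m]$ have size at most $m/2$, and let $r$ be a distribution supported on $S$. Take $\lfloor r_i/w_i\rfloor$ elements of weight $w_i$ for each $i$. Also take disjoint blocks $B_1,\dots,B_m$ of further elements, with $|B_i|=64^i\lceil n^{2/5}\rceil$. List these block by block. The first has weight $n^{-3}$. Each later one is lighter than its predecessor by a factor $n^2$, except that weights are constant within $B_i$ when $i\in S$. All other elements have weight zero. Let $E_{S,r}$ be the normalization. Its spectrum is within $o(1)$ of $\nu^r$. The property $\mathcal P$ consists of all relabelings of all $E_{S,r}$.

\paragraph{The tester.} To \emph{read bit $i$}, choose a random set $R$ of density $8/|B_i|$, and output $0$ if $|R|<2$. Otherwise query $R$ to get $x$, and query $R\setminus\{x\}$ to get $y$. Query $\{x,y\}$ ten times, and output $1$ if both elements appear.

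On $E_{S,r}$, with probability at least $1-8/63-9e^{-8}-o(1)$, the set $R$ has at least two elements of $B_i$ and no heavier element outside $B_i$. So the output indicates whether $i\in S$ with probability at least $0.8$. Let $\gamma$ be a small constant multiple of $\epsilon$, and reduce the error to $\gamma$ by majority vote. On an arbitrary input, let $a_i$ be the probability of reading $1$.

Let $\nu$ be given by Lemma~\ref{lem:batch} with $\delta=\gamma^3$, and put $r'_i=\nu([(1-\gamma)w_i,(1+\gamma)w_i])$. With $O(1)$ samples from $\nu$ and $O(1)$ reads, estimate
\[
\alpha=\frac1m\sum_ia_i,\qquad\alpha'=\sum_ir'_ia_i
\]
within $\gamma$. Accept if the estimates are at most $\frac12+2\gamma$ and at least $1-3\gamma$, respectively. The cost is $O(\log\log n)$.

Suppose the input is in $\mathcal P$. The distance from $w$ to $\{0,w_1,\dots,w_m\}$ is a test function, and it is at least $\gamma w/2$ outside the intervals above. So $\sum_{i\in S}r'_i\ge1-\gamma$, by the same observation applied to $\{0\}\cup\{w_i:i\in S\}$ and the bound $d(\nu,\nu^r)\le\gamma^3+o(1)$. Thus $\alpha\le\frac12+\gamma$ and $\alpha'\ge1-2\gamma$, and the tester accepts.

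Conversely, suppose $\alpha\le\frac12+3\gamma$ and $\alpha'\ge1-4\gamma$. Let $S$ index the $\lfloor m/2\rfloor$ largest $r'_i$. The numbers $(1-7\gamma)a_i$ lie in $[0,1]$ and sum to at most $|S|$. Hence $\sum_{i\in S}r'_i\ge(1-7\gamma)\alpha'\ge1-11\gamma$. Let $r$ be the normalized restriction of $r'$ to $S$. By Lemma~\ref{lem:dist}, $d(\nu,\nu^r)=O(\gamma)$, so the input is within $O(\gamma)<\epsilon$ of $\mathcal P$.

\paragraph{The lower bound.} Let $\Pi$ ask to distinguish $\mathcal P$ from the distributions at distance at least $1/2$ from it. Let $u$ be uniform on $[m]$. The spectrum $\nu^u$ is within $o(1)$ of the spectrum of a distribution on $[n]$, and by~\eqref{eq:far} that distribution is a $\NO$ instance. If $r$ is uniform on a random set of $\lfloor m/2\rfloor$ points, then $\nu^r$ is within $o(1)$ of the spectrum of a $\YES$ instance.

In both cases, $o(\sqrt m)$ samples are distinct with probability $1-o(1)$, and then they form a uniformly random sequence of distinct points. So $\SPEC_\delta(\Pi)=\Omega(\sqrt m)$ for every constant $\delta>0$. Theorem~\ref{thm:main}(a) gives $\COND(\Pi^\eta)=\Omega(\sqrt{\log n})$. A tolerant tester as in the statement solves $\Pi^\eta$. \qed

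\section{Conclusion}\label{sec:conclusion}

For tolerant label-invariant problems, conditional queries amount to weighing ordinary samples. Three questions remain.

First, can the factor $\log q$ in Corollary~\ref{cor:canonical} be removed? Second, what is the optimal dependence on the slack $\eta$? Our simulation has multiplicative overhead $O(k^2/\eta)$, but its additive cost and the value of $\delta$ come from a compactness argument.

Third, the question of~\cite{CCK} is still open for testers with no tolerance. Theorem~\ref{thm:sep} shows that they can read information stored in elements of negligible mass. A characterization of such testers must therefore give access to more than ordinary samples.

\end{document}
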